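\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\A}{\mathcal A}
\newcommand{\F}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\one}{\mathbf 1}

\begin{document}
\title{\large\bfseries FRACTAL WEYL BOUNDS BEYOND HALF THE CLASSICAL DECAY RATE FOR OPEN QUANTUM MAPS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the fractal Weyl bound for quantum open baker's maps of size $N=M^k$ improves by a power of $N$ past half the classical decay rate, the point at which the earlier improvements stop. More precisely, if $\delta$ is the dimension of the Cantor set, then for some $c>0$ only $O(N^{\delta-c})$ eigenvalues have decay rate at most $\frac{1-\delta}2+c$. This holds for every alphabet whose fractal uncertainty exponent is less than $\frac{1-\delta}2$, and in particular for every alphabet in a prime base. It follows from a general Weyl bound which contains those of Dyatlov--Jin and Cunningham and matches the full spectral gap given by the fractal uncertainty principle. For a class of alphabets with dimensions dense in $(0,1)$ we show that the range of our improvement is optimal, by finding the limiting distribution of the $N^\delta$ largest eigenvalues. It is uniform on a circle whose radius is given by a determinant. We also construct maps for which Cunningham's bound is asymptotically attained.
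\end{abstract}

\section{INTRODUCTION}

\subsection{Main results.}
Fix a \emph{base} $M$, an \emph{alphabet} $\A\subset\{0,\dots,M-1\}$ with $1<|\A|<M$, and a \emph{cutoff} $\chi\in C_c^\infty((0,1);[0,1])$. For $N=M^k$, the quantum open baker's map of Dyatlov--Jin \cite{DJ17} is the contraction on $\ell^2_N=\ell^2(\Z_N)$ given by
\[
B_N:=\F_N^*\begin{pmatrix}\chi_{N/M}\F_{N/M}\chi_{N/M}&&\\&\ddots&\\&&\chi_{N/M}\F_{N/M}\chi_{N/M}\end{pmatrix}I_{\A,M}.
\]
Here $\F_N$ is the unitary Fourier transform, $\chi_n(j)=\chi(j/n)$, and $I_{\A,M}$ projects onto the blocks labelled by $\A$. Its eigenvalues model the resonances of open chaotic systems such as convex co-compact hyperbolic surfaces. The role of the limit set is played by the Cantor set $C_\infty=\{\sum_{i\ge1}a_iM^{-i}:a_i\in\A\}$, of dimension $\delta=\log|\A|/\log M$. We study
\[
\cN_k(\nu):=\#\{\lambda\in\operatorname{Sp}(B_N):|\lambda|\ge M^{-\nu}\},
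\]
with eigenvalues counted by algebraic multiplicity.

Write $e(x)=e^{2\pi ix}$, let $C_k=\{\sum_{i<k}a_iM^i:a_i\in\A\}$, and put
\[
T_k:=\bigl(N^{-1/2}e(-jl/N)\bigr)_{j,l\in C_k},\qquad
\beta:=-\lim_{k\to\infty}\frac{\log\|T_k\|}{\log N}.
\]
By \cite{DJ17}, the fractal uncertainty exponent $\beta$ satisfies $\max(0,\frac12-\delta)<\beta\le\frac{1-\delta}2$, and $\cN_k(\nu)=0$ for $\nu<\beta$ and large $k$. The same paper proves
\begin{equation}\label{eq:DJ}
\cN_k(\nu)\le CN^{\min(2\nu+2\delta-1,\,\delta)+\varepsilon}.
\end{equation}
Cunningham \cite{Cun26} improved \eqref{eq:DJ} for $\nu$ near $\frac12-\delta$ by adding a line of slope $4$ to the minimum. Both exponents equal $\delta$ from $\nu=\frac{1-\delta}2$ on. This value is half the classical decay rate, near which resonances have been seen to concentrate in numerical studies of chaotic scattering \cite{LSZ03}. Our first result shows that for baker's maps they usually do not.

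\begin{thm}\label{thm:1}
Assume that $\beta<\frac{1-\delta}2$. Then there is $c>0$, depending only on $M$ and $\A$, such that
\[
\cN_k\Bigl(\frac{1-\delta}2+c\Bigr)=O(N^{\delta-c}),\qquad k\to\infty.
\]
\end{thm}

The excluded alphabets are very special, and were characterized by Lai--Shi \cite{LS25}. By \cite[Proposition 3.16]{DJ17}, for such an alphabet $\sum_{a\in\A}z^a$ vanishes at a root of unity of order dividing $M^2$. For $M$ prime this would force $M$ to divide $|\A|$. So Theorem \ref{thm:1} applies to \emph{every} alphabet in a prime base, including the standard example $M=3$, $\A=\{0,2\}$.

We deduce it from a general bound. For $p>0$, let $S_p(T):=\sum_js_j(T)^p$, where $s_j(T)$ are the singular values of $T$.

\begin{thm}\label{thm:2}
For every $p>0$ there is $\tau(p)\in\mathbb R$ such that $S_p(T_k)\asymp N^{\tau(p)}$. For each $\nu,p,\varepsilon>0$,
\[
\cN_k(\nu)\le CN^{p\nu+\tau(p)+\varepsilon},\qquad k\to\infty.
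\]
\end{thm}

The resulting Weyl exponent, and the point up to which it improves on $\delta$, are
\[
m(\nu):=\inf_{p>0}\bigl(p\nu+\tau(p)\bigr),\qquad \nu_*:=\sup\{\nu:m(\nu)<\delta\}.
\]
The case $p=2$ is the first term in \eqref{eq:DJ}, and $p=4$ gives both lines of slope $4$ in \cite[Theorem 1.3]{Cun26}. Since $-p\beta\le\tau(p)\le\delta-p\beta$, we have $m\le\delta$, and $m(\nu)<0$ exactly when $\nu<\beta$. Thus the bound matches the full gap $\beta$, for all $\delta\in(0,1)$. Theorem \ref{thm:1} comes from the other end of the range, $p<2$, where we show that $\nu_*>\frac{1-\delta}2$.

Next we show that $\nu_*$ is the true threshold for a class of alphabets. Let $s_-\le s_+$ be the extreme singular values of the $|\A|\times|\A|$ matrix $T_1$, and set
\[
d:=\frac{\max\A-\min\A}{M},\qquad r_*:=|\det T_1|^{1/|\A|}.
\]

\begin{thm}\label{thm:3}
Assume that $\chi=1$ near $C_\infty$ and that $d\,s_+\le s_-/100$. Then $M^{-\nu_*}=r_*$, and the following hold.
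\begin{enumerate}
\item[(i)] For large $k$, exactly $N^\delta$ eigenvalues of $B_N$ satisfy $|\lambda|\ge s_-/2$.
\item[(ii)] For each $\varepsilon>0$ there is $c>0$ such that all but $O(N^{\delta-c})$ of them satisfy $\bigl||\lambda|-r_*\bigr|<\varepsilon$.
\item[(iii)] Their normalized counting measure converges weakly to the uniform measure on $\{|\lambda|=r_*\}$.
\end{enumerate}
\end{thm}

The mean of the $s_j(T_1)^2$ is $M^{\delta-1}$, so $r_*<M^{-(1-\delta)/2}$ unless $s_-=s_+$. For examples, take integers $L\ge2$, $q\ge200$ and
\[
M=q^2L+1,\qquad \A=\{1,1+q,\dots,1+(L-1)q\}.
\]
Up to diagonal unitaries, $\sqrt M\,T_1$ has entries $e(-ij/L)\,e(ij/(LM))$, $0\le i,j<L$. Expanding the second factor gives $s_+\le2s_-$, and $d<1/q$, so the theorem applies. The first two rows are not orthogonal, so $s_-<s_+$. The dimensions of these alphabets are dense in $(0,1)$.

Finally, we give a lower bound in the range $\nu<\frac{1-\delta}2$. It shows that the power saving cannot be replaced by a spectral gap, and that the bound of \cite{Cun26} is asymptotically attained.

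\begin{thm}\label{thm:4}
Let $M=16q^2$, $\A=\{3q,5q\}$, and $\chi=1$ near $C_\infty$. For each $\eta>0$ and all sufficiently large $q$, there is $\nu<\frac{1-\delta}2$ such that
\[
\limsup_{k\to\infty}\frac{\log\cN_k(\nu)}{\log N}\ \ge\ 4\nu+\tau(4)-\eta\delta,
\]
and the left-hand side is positive.
\end{thm}

\subsection{Further context and overview.}
The first improvement of the fractal Weyl bound in a narrow strip is due to Naud \cite{Nau14}, for hyperbolic surfaces. Later ones include \cite{Dya19,Cun26,Soa26} for hyperbolic quotients and \cite{Vac23} for obstacles. None of them goes past half the classical decay rate, which for surfaces is also the essential spectral gap conjectured by Jakobson--Naud \cite{JN12}. For baker's maps, Li \cite{Li22} proved $\cN_k(\nu)=O(N^\delta)$ for all $\nu$. So in Theorem \ref{thm:3} we have $\cN_k(\nu)\asymp N^\delta$ for every $\nu>\nu_*$.

Concentration on a circle given by a geometric mean was known in two related settings. Nonnenmacher--Zworski \cite{NZ07} found it for the Walsh quantization, whose spectrum can be computed exactly from a tensor product structure. Schenck \cite{Sch09} proved it for invertible, partially open maps. The maps $B_N$ have no exact tensor structure, and most of their eigenvalues tend to zero.

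Our proofs rest on the fact that for $N=M^k$ the matrix $T_k$ differs from a tensor power only by interactions which decay exponentially in the distance between digits. This comes from the fast Fourier transform factorization used in \cite{DJ17}. Theorem \ref{thm:2} then follows by the determinant method of \cite{Dya19,DJ17,Cun26}. For Theorem \ref{thm:1} we view $T_k^*T_k$, after normalization, as a state of a spin chain. We show that its fidelity with the maximally mixed state is exponentially small, using a Cauchy--Schwarz argument familiar from quantum hypothesis testing. For Theorems \ref{thm:3} and \ref{thm:4} we reduce $B_N$ to a shift register coupled to one slow variable, and eliminate that variable by Hadamard's graph transform.

We do not prove the conjectured lower bound $\cN_k(\nu)\gtrsim N^\delta$ for general alphabets, nor that $m(\nu)$ is the exact exponent for every $\nu$. The assumption $N=M^k$ is used throughout, and we obtain no new result for hyperbolic surfaces.

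Section 2 collects preliminaries. Section 3 proves the upper bounds, Theorems \ref{thm:1} and \ref{thm:2}. Section 4 proves Theorems \ref{thm:3} and \ref{thm:4}.

\section{PRELIMINARIES}

Constants may depend on $M,\A,\chi$, but not on $k$. We use the following standard facts, valid for all $p>0$; see \cite{Sim05,McC67}.
\begin{itemize}
\item $S_p(XTY)\le\|X\|^p\|Y\|^pS_p(T)$ and $S_p(T\otimes T')=S_p(T)S_p(T')$.
\item $S_p^{1/\max(1,p)}$ is subadditive.
\item The eigenvalues $\mu_j$ of $T$ satisfy Weyl's inequality $\sum_j|\mu_j|^p\le S_p(T)$.
\end{itemize}

\begin{lm}\label{lm:quasi}
For each $p>0$ there is $C_p$ such that for all $k_1,k_2\ge1$,
\[
C_p^{-1}S_p(T_{k_1})S_p(T_{k_2})\le S_p(T_{k_1+k_2})\le C_pS_p(T_{k_1})S_p(T_{k_2}).
\]
Consequently $C_p^{-1}N^{\tau(p)}\le S_p(T_k)\le C_pN^{\tau(p)}$ for some $\tau(p)\in\mathbb R$.
\end{lm}

\begin{proof}
Let $N_i=M^{k_i}$. Write $j,l\in C_{k_1+k_2}$ as $j=N_2j_1+j_2$ and $l=N_1l_2+l_1$ with $j_i,l_i\in C_{k_i}$. Then
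\[
T_{k_1+k_2}(j,l)=T_{k_1}(j_1,l_1)\,T_{k_2}(j_2,l_2)\,e(-x_jy_l),\qquad x_j=\frac{j_2}{N_2},\quad y_l=\frac{l_1}{N_1}.
\]
Multiplying a matrix $T$ entrywise by $e(\pm x_jy_l)$ gives $\sum_r\frac{(\pm2\pi i)^r}{r!}X^rTY^r$, where $X,Y$ are diagonal contractions. This increases $S_p$ by at most a factor $C_p$, and the two signs give the two inequalities. The last claim follows from Fekete's lemma, applied to $\log(C_pS_p(T_k))$ and $\log(C_p/S_p(T_k))$.
\end{proof}

We also need the approximate inverse of \cite[Lemma 4.1]{DJ17}, in the form recalled in \cite[(4.6)--(4.8)]{Cun26}. Fix $\nu_0>0$ and $\rho\in(0,1)$, and let
\[
\mathcal D:=\{M^{-\nu_0}<|\lambda|<3\},\qquad X:=\bigcup_{|n|\le2N^{1-\rho}}(C_k+n)\subset\Z_N.
\]
There are holomorphic families of operators on $\mathcal D$ such that
\begin{equation}\label{eq:inv}
I=Z(\lambda)(B_N-\lambda)+K(\lambda),\qquad
K(\lambda)=J(\lambda)\one_X\F_N^*\one_X\F_N+O(N^{-\infty}),
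\end{equation}
with $\|J(\lambda)\|\le|\lambda|^{-\lceil\rho k\rceil}$ and the remainder uniform in $\mathcal D$.

\section{PROOFS OF THEOREMS 1.1 AND 1.2}

\subsection{The general Weyl bound.}

\begin{proof}[Proof of Theorem \ref{thm:2}]
The first claim is Lemma \ref{lm:quasi}. Fix $\nu_0>\nu$ and $\rho\in(0,1)$. Partition $X$ into at most $5N^{1-\rho}$ sets, each inside a translate of $C_k$. A submatrix of $\F_N^*$ indexed by two translates of $C_k$ has the same singular values as $T_k$. Hence \eqref{eq:inv} gives
\[
\Lambda:=\sup_{\lambda\in\mathcal D}S_p(K(\lambda))\le CN^{p\nu_0+\tau(p)+2(1-\rho)\max(1,p)}.
\]

Choose an integer $n\ge p$ and set $F(\lambda):=\det(I-K(\lambda)^n)$. Since
\[
I-K^n=(I+K+\dots+K^{n-1})Z(\lambda)(B_N-\lambda),
\]
each eigenvalue of $B_N$ in $\mathcal D$ is a zero of $F$, of at least the same multiplicity. If $\mu_j$ are the eigenvalues of $K(\lambda)$, Weyl's inequality gives
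\[
\log|F(\lambda)|\le\sum_j\log(1+|\mu_j|^n)\le\frac np\sum_j|\mu_j|^p\le\frac np\Lambda .
\]
For large $k$ we have $\|K(2)\|\le\frac12$, and so $-\log|F(2)|\le2\sum_j|\mu_j|^n\le2\Lambda$. By Jensen's inequality, as in \cite[Lemma 4.4]{DJ17}, $F$ has at most $C\Lambda$ zeros in the compact set $\{M^{-\nu}\le|\lambda|\le1\}$. It remains to take $\nu_0$ close to $\nu$ and $\rho$ close to $1$.
\end{proof}

\subsection{Passing half the classical decay rate.}
Let $\mu$ be the law of $\sum_{i\ge1}a_iM^{-i}$, where the $a_i$ are independent and uniform in $\A$. The hypothesis of Theorem \ref{thm:1} enters through the following observation; compare \cite{LS25}.

\begin{lm}\label{lm:orth}
If $\beta<\frac{1-\delta}2$, then there are $n\ge1$ and distinct $l,l'\in C_n$ with $\int e((l-l')x)\,d\mu(x)\ne0$.
\end{lm}

\begin{proof}
Suppose instead that the functions $e(lx)$, $l\in C_k$, are orthonormal in $L^2(\mu)$ for every $k$. Let $j$ be uniform in $C_k$ and let $y$ be independent of $j$ with law $\mu$. Then $x=(j+y)/N$ has law $\mu$. For $u\in\C^{C_k}$,
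\[
\sum_lu_le(lj/N)=\sum_{r\ge0}\frac{(-2\pi iy)^r}{r!}\sum_l(l/N)^ru_le(lx).
\]
The right-hand side has $L^2$ norm at most $e^{2\pi}\|u\|$. Therefore $\|T_k\|\le e^{2\pi}N^{-(1-\delta)/2}$, a contradiction.
\end{proof}

The Cauchy--Schwarz inequality and $\tau(2)=2\delta-1$ give $\tau(1)\le\delta-\frac{1-\delta}2$. The key point is that this inequality is strict.

\begin{prop}\label{prop:strict}
If $\beta<\frac{1-\delta}2$, then $\tau(1)<\delta-\frac{1-\delta}2$.
\end{prop}

\begin{proof}
Take $n,l,l'$ from Lemma \ref{lm:orth}. Let $D=|\A|^n$, and consider the unit vectors
\[
\varphi(x):=D^{-1/2}\bigl(e(mx)\bigr)_{m\in C_n}\in\C^D .
\]
Let $k=qn$, and let $x=j/N$ with $j$ uniform in $C_k$. Splitting elements of $C_k$ into $q$ blocks of $n$ digits, we find
\[
T_k^*T_k=N^{2\delta-1}\varrho,\qquad
\varrho:=\E\bigotimes_{i=0}^{q-1}\varphi(M^{in}x)\varphi(M^{in}x)^*.
\]
Thus $S_1(T_k)=N^{\delta-1/2}\tr\varrho^{1/2}$. It suffices to show that $(\tr\varrho^{1/2})^2\le CD^qe^{-cq}$ for some $c>0$.

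Let $P$ be a Hermitian $D\times D$ matrix whose only nonzero entries are at $(l,l')$ and $(l',l)$ and have modulus one. The function $f(x):=\varphi(x)^*P\varphi(x)$ is smooth and $1$-periodic. By Lemma \ref{lm:orth} we can choose the phase of the entries so that $b:=\int f\,d\mu>0$. For $0<t<\frac12$ put $H:=(I-tP)^{\otimes q}>0$. The Cauchy--Schwarz inequality for the Hilbert--Schmidt product gives
\begin{equation}\label{eq:CS}
(\tr\varrho^{1/2})^2=\bigl(\tr(H^{1/2}\varrho^{1/2}H^{-1/2})\bigr)^2\le\tr(\varrho H)\,\tr(H^{-1}).
\end{equation}
The nonzero eigenvalues of $P$ are $\pm1$, so
\[
\tr(H^{-1})=\Bigl(D-2+\frac2{1-t^2}\Bigr)^q\le D^qe^{2t^2q}.
\]
For the other factor,
\[
\tr(\varrho H)=\E\prod_{i<q}\bigl(1-tf(M^{in}x)\bigr)\le\E e^{-tY},\qquad Y:=\sum_{i<q}f(M^{in}x).
\]

Write $x=\sum_{r=1}^ka_rM^{-r}$. The $i$th term of $Y$ depends only on the digits $a_r$ with $r>in$. Hence changing one digit $a_r$ changes $Y$ by at most
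\[
\|f'\|_\infty\sum_{i:\,in<r}M^{in-r+1}\le2\|f'\|_\infty .
\]
Appending infinitely many further random digits to $x$ changes $Y$ by $O(1)$ for the same reason, so $\E Y=qb+O(1)$. The bounded differences inequality \cite{McD89} says that $\E e^{-t(Y-\E Y)}\le e^{t^2kL^2/8}$ if each of $k$ independent variables affects $Y$ by at most $L$. Thus $\E e^{-tY}\le Ce^{-q(tb-Ct^2)}$, and \eqref{eq:CS} gives the required bound for $t$ small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1}]
Write $\tau(1)=\delta-\frac{1-\delta}2-3c$, where $c>0$ by Proposition \ref{prop:strict}. Apply Theorem \ref{thm:2} with $p=1$, $\nu=\frac{1-\delta}2+c$ and $\varepsilon=c$.
\end{proof}

\section{PROOFS OF THEOREMS 1.3 AND 1.4}

Throughout this section we assume the hypotheses of Theorem \ref{thm:3}. In particular $s_->0$ and $1/M\le d\le1/100$. Let
\[
\gamma_a(x):=\frac{x+a}M,\qquad x_0:=\frac{\min\A}{M-1}\in C_\infty,\qquad \tilde a:=\frac{a-\min\A}M\in[0,d],
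\]
so that $\gamma_a(x_0+t)=x_0+\tilde a+t/M$.

\subsection{A model operator.}
Let $V=\C^{C_k}=(\C^\A)^{\otimes k}$, where the $i$th factor corresponds to the digit of $M^{i-1}$. Let $\cH$ be the space of power series
\[
g(t)=\sum_{r\ge0}g^{(r)}t^r,\qquad g^{(r)}\in V,\qquad \|g\|:=\sum_r\|g^{(r)}\|<\infty .
\]
We identify $V$ with the constants, and write $\cH'=\{g:g^{(0)}=0\}$. Define $\cL$ on $\cH$ by
\begin{equation}\label{eq:L}
(\cL g)_{l+aM^{k-1}}(t):=\sum_{b\in\A}\Omega_{ab}\,e(\tilde bt)\,g_{Ml+b}(\tilde a+t/M),\qquad l\in C_{k-1},\ a\in\A,
\end{equation}
where
\[
\Omega_{ab}:=M^{-1/2}e\bigl((b+x_0)a/M+\tilde bx_0\bigr).
\]
The matrix $\Omega$ is $\overline{T_1}$ up to diagonal unitaries. The operator $\cL$ consumes the first digit, shifts the others, and creates a last digit.

\begin{lm}\label{lm:graph}
There are $h:V\to\cH'$ and $W:V\to V$ such that, with $\iota:=I+h$ and $\pi g:=g-\iota g^{(0)}$,
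\[
\cL\iota=\iota W,\qquad\|h\|\le\tfrac16,\qquad\|W^{-1}\|\le(0.86s_-)^{-1},\qquad\|\pi\cL^n\|\le(0.07s_-)^n .
\]
Moreover, $N^{-\delta}\tr W^n\to0$ as $k\to\infty$ for each fixed $n\ge1$.
\end{lm}

\begin{proof}
Define $U$ on $V$ by $(Uv)_{l+aM^{k-1}}=\sum_b\Omega_{ab}v_{Ml+b}$. Its singular values lie in $[s_-,s_+]$. Let $\tilde A$ multiply by $\tilde a$ in the last factor and $\tilde B$ by $\tilde b$ in the first. Then
\[
\cL g(t)=\sum_r(\tilde A+t/M)^r\,U\,e(t\tilde B)\,g^{(r)} .
\]
Hence $\cL g=Ug^{(0)}+\Delta g$, where
\[
\|\Delta\|\le s_+\max(e^{2\pi d}-1,\,2de^{2\pi d})\le7ds_+\le0.07s_- .
\]
Write $\Delta=\Delta_0+\Delta'$ according to $\cH=V\oplus\cH'$. For $h:V\to\cH'$ with $\|h\|\le1$, put
\[
W_h:=U+\Delta_0(I+h),\qquad\Gamma(h):=\Delta'(I+h)W_h^{-1}.
\]
Then $\|W_hv\|\ge0.86s_-\|v\|$, $\|\Gamma(h)\|\le\frac16$, and $\cL(I+h)=(I+\Gamma(h))W_h$. The identity
\[
\Gamma(h)-\Gamma(h')=(\Delta'-\Gamma(h')\Delta_0)(h-h')W_h^{-1}
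\]
shows that $\Gamma$ contracts distances by a factor $10$. Let $h$ be its fixed point and $W=W_h$. Since $\|\pi\|\le1$ and $\pi\cL=\pi\Delta\pi$, we obtain the first four claims.

For the last, let $h_m=\Gamma^m(0)$, so $\|h-h_m\|\le10^{-m}$. The graph of $h_m$ is $\cL^mV$. On constants, $\cL^m$ involves only the first $m$ digits of the input and the last $m$ digits of the output, and shifts the rest. Hence $h_m$ acts only on the last $m$ factors. So $W_{h_m}$ acts on the first factor and the last $m$ factors, and otherwise shifts the digits by one place. A diagonal entry of $W_{h_m}^n$ therefore vanishes unless the first $k-m$ digits of its index are $n$-periodic. This gives
\[
|\tr W^n|\le C_n\bigl(|\A|^{m+n}+10^{-m}|\A|^k\bigr).
\]
Let $k\to\infty$ and then $m\to\infty$.
\end{proof}

We now compare $W^k$ with $T_k$. For $a,b\in\A^n$ define
\[
G_n(a,b):=e\Bigl(\sum_{i<j}\tilde b_i\tilde a_jM^{i+1-j}\Bigr)\prod_{i=1}^n\Omega_{a_ib_i}.
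\]
Let $Q_n$ and $P_n$ be the diagonal matrices with entries $\sum_j\tilde a_jM^{1-j}$ and $\sum_i\tilde b_iM^{i-n}$. Iterating \eqref{eq:L} gives
\begin{equation}\label{eq:iter1}
(\cL^kg)(0)=\sum_rQ_k^r\,G_k\,g^{(r)}.
\end{equation}
In terms of $f_l(x)=e(x_0x)g_l(x-x_0)$, the right-hand side of \eqref{eq:L} becomes
\[
M^{-1/2}\sum_be(b\gamma_a(x))f_{Ml+b}(\gamma_a(x)).
\]
If $y=\gamma_{a_1}\circ\dots\circ\gamma_{a_k}(x_0)$, then $\gamma_{a_i}\circ\dots\circ\gamma_{a_k}(x_0)\equiv M^{i-1}y$ modulo $1$. So we also have
\begin{equation}\label{eq:iter2}
(\cL^kg)_a(0)=e(-x_0^2)N^{-1/2}\sum_{l\in C_k}e((l+x_0)y)\,g_l(y-x_0),\qquad y=\frac{j+x_0}N\in C_\infty,
\end{equation}
where $j=\sum_ia_iM^{k-i}$. Taking $g$ constant shows that $G_k$ and $T_k$ have the same singular values.

\begin{lm}\label{lm:LLN}
We have $\|G_kv\|\ge s_-^k\|v\|$, $|\det G_k|=r_*^{k|\A|^k}$, and $\|G_k^{-1}W^k-I\|\le\frac16$. For each $\varepsilon>0$ and all sufficiently small $p>0$,
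\begin{equation}\label{eq:LLN}
\sum_js_j(G_k)^{\pm p}\le C|\A|^k\bigl(r_*^{\pm p}e^{p\varepsilon}\bigr)^k .
\end{equation}
\end{lm}

\begin{proof}
From the definition,
\[
G_{n+m}=(G_n\otimes I)\,e(P_n\otimes Q_m)\,(I\otimes G_m).
\]
The middle factor is unitary, which gives the first two claims by induction. With $\hat Q_m:=G_m^{-1}Q_mG_m$, the same identity reads
\begin{equation}\label{eq:fact}
G_{n+m}=(G_n\otimes G_m)\,e(P_n\otimes\hat Q_m).
\end{equation}
Since $Q_{1+m}=Q_1\otimes I+M^{-1}I\otimes Q_m$, we deduce
\[
\hat Q_{1+m}=e(-P_1\otimes\hat Q_m)\,(\hat Q_1\otimes I)\,e(P_1\otimes\hat Q_m)+M^{-1}I\otimes\hat Q_m .
\]
Here $\|\hat Q_1\|\le ds_+/s_-\le\frac1{100}$ and $\|P_1\|\le d$. Thus
\[
\|\hat Q_{1+m}\|\le\tfrac1{100}\bigl(e^{4\pi d\|\hat Q_m\|}+\|\hat Q_m\|\bigr),
\]
and $\|\hat Q_m\|\le1$ for all $m$ by induction. By \eqref{eq:iter1},
\[
W^kv=(\cL^k\iota v)(0)=G_k\Bigl(v+\sum_{r\ge1}\hat Q_k^r(hv)^{(r)}\Bigr),
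\]
which gives the third claim.

Since $\|P_n\|\le2d$, the last factor in \eqref{eq:fact} and its inverse have norm at most $2$. Hence $Z_n(p):=|\A|^{-n}\sum_js_j(G_n)^p$ satisfies
\[
Z_{n+m}(p)\le2^{|p|}Z_n(p)Z_m(p),\qquad p\in\mathbb R .
\]
The determinant formula gives $Z_n(p)=r_*^{np}(1+O_n(p^2))$ as $p\to0$. Choosing first $n$ with $n^{-1}\log2<\varepsilon/2$, and then $p$ small, we obtain \eqref{eq:LLN}.
\end{proof}

\subsection{Reduction to the model.}
Choose $\epsilon_0>0$ so that $\chi=1$ on the $2\epsilon_0$-neighborhood of $C_\infty$, and let $\mathcal U$ be the $\epsilon_0$-neighborhood. Then $\gamma_a(\mathcal U)\subset\mathcal U$ for $a\in\A$. Fix $m_0$ with $M^{-m_0}<\epsilon_0/2$, so that any composition of $m_0$ of the maps $\gamma_a$ sends $[0,1]$ into $\mathcal U$. For $f\in C^\infty([0,1])$ and $\xi\in[0,N]$, define $[f,\xi]\in\ell^2_N$ by
\[
[f,\xi](j):=f(j/N)e(\xi j/N),\qquad 0\le j<N.
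\]

\begin{lm}\label{lm:step}
Uniformly for $f$ in bounded subsets of $C^\infty([0,1])$, the following hold up to $O(N^{-\infty})$.
\begin{enumerate}
\item[(a)] $\F_NB_N[f,\xi]$ is supported within $N^{1/2}$ of the points $(\xi+aN)/M$, $a\in\A$.
\item[(b)] If $\xi/N\in\mathcal U$, then
$\displaystyle B_N[f,\xi]=M^{-1/2}\sum_{a\in\A}e(a\xi/M)\Bigl[\chi\cdot(f\circ\gamma_a),\frac{\xi+aN}M\Bigr]$.
\end{enumerate}
\end{lm}

\begin{proof}
Let $n=N/M$, $f_a=\chi\cdot(f\circ\gamma_a)$, and $\hat f_a(\zeta)=\int f_a(x)e(-\zeta x)\,dx$. For $a\in\A$ and $0\le m<n$, Poisson summation gives
\[
\F_NB_N[f,\xi](an+m)=e(a\xi/M)\,\chi(m/n)\,n^{1/2}\sum_{r\in\Z}\hat f_a(m+rn-\xi/M).
\]
The other blocks vanish. Since $\chi$ is supported away from $0$ and $1$, the terms with $r\ne0$ sum to $O(N^{-\infty})$. This proves (a). If $\xi/N\in\mathcal U$, then $\chi(m/n)=1$ for $|m-\xi/M|\le\epsilon_0n$. So, on applying $\F_N^*$, we may drop $\chi(m/n)$ and extend the sum to all $m\in\Z$. What remains is the Fourier series of $f_a(x)e(\xi x/M)$ on $[0,1]$, which proves (b).
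\end{proof}

\begin{prop}\label{prop:red}
For large $k$, the eigenvalues of $B_N$ in $\{|\lambda|\ge s_-/2\}$ are, with multiplicity, the eigenvalues of an operator $W'=W+O(N^{-\infty})$ on $V$.
\end{prop}

\begin{proof}
For $l=\sum_ib_iM^{i-1}\in C_k$ let
\[
\chi_l(x):=\chi(x)\prod_{i=1}^{m_0-1}\chi\bigl(\gamma_{b_{k-i+1}}\circ\dots\circ\gamma_{b_k}(x)\bigr).
\]
These functions are bounded in $C_c^\infty((0,1))$ and equal $1$ on $\mathcal U$. By the choice of $m_0$, they satisfy $\chi\cdot(\chi_{Ml+b}\circ\gamma_a)=\chi_{l+aM^{k-1}}$ for $l\in C_{k-1}$. Define $E:\cH\to\ell^2_N$ by
\[
Eg(j):=\Phi_g(j/N),\qquad \Phi_g(x):=\sum_{l\in C_k}\chi_l(x)\,g_l(x-x_0)\,e((l+x_0)x).
\]
On $\operatorname{supp}\chi$ the quantity $|x-x_0|$ stays away from $1$, so each derivative of $g_l(x-x_0)$ is $O(\|g\|)$ there. In particular $\|E\|\le N^C$. Also $(l+x_0)/N\in C_\infty$ and $(b+x_0)/M=x_0+\tilde b$. Therefore Lemma \ref{lm:step}(b) and \eqref{eq:L} give
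\begin{equation}\label{eq:intertwine}
B_NE=E\cL+O(N^{-\infty}).
\end{equation}

We next show that every state ends up in the range of $E$. Apply Lemma \ref{lm:step}(a) $m_0$ times. Up to $O(N^{-\infty})$, the range of $B_N^{m_0}$ then consists of combinations of plane waves $[1,\xi]$ with $\xi\in\Z$ and $\xi/N\in\mathcal U$. By $k$ applications of Lemma \ref{lm:step}(b), $B_N^k[1,\xi]$ is, up to $O(N^{-\infty})$, a combination of the vectors $[\chi_l,l+\xi/N]$, $l\in C_k$, with bounded coefficients. Such a combination equals $Eg$ with $\|g\|\le N^C$. Hence there is $R:\ell^2_N\to\cH$ with $\|R\|\le N^C$ such that, for each fixed $L$,
\begin{equation}\label{eq:long}
B_N^{n+k+m_0}=E\cL^nR+O(N^{-\infty}),\qquad 0\le n\le Lk .
\end{equation}

Put $E_0:=E\iota$. The Fourier coefficients of $\Phi_g$ with index outside $[0,N)$ have absolute sum $O(N^{-\infty})\|g\|$. It follows that
\[
\sup|\Phi_g|\le\|Eg\|+O(N^{-\infty})\|g\| .
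\]
Since $\chi_l=1$ on $C_\infty$, formula \eqref{eq:iter2} with $g=\iota v$ gives
\[
(0.86s_-)^k\|v\|\le\|W^kv\|\le\|E_0v\|+O(N^{-\infty})\|v\| .
\]
Thus $\|E_0v\|\ge N^{-C}\|v\|$.

Let $\Pi^\perp$ be the orthogonal projection onto $(E_0V)^\perp$, and let $B'$ be the compression of $B_N$ to that space. Identify $E_0V$ with $V$ through $E_0$, which changes norms by at most $N^C$. By \eqref{eq:intertwine},
\[
B_N=B_0+O(N^{-\infty}),\qquad B_0=\begin{pmatrix}W&B''\\0&B'\end{pmatrix},\qquad\|B''\|\le N^C .
\]
Since $\Pi^\perp E=\Pi^\perp E\pi$, Lemma \ref{lm:graph} and \eqref{eq:long} give
\[
\|(B')^{Lk+k+m_0}\|\le N^C(0.07s_-)^{Lk}+O(N^{-\infty}),
\]
where $C$ does not depend on $L$. For $L$ fixed and large, the right-hand side is at most $(s_-/4)^{Lk+k+m_0}$ for large $k$. As $\|B'\|\le1$, the Neumann series shows that $(\lambda-B')^{-1}$ is polynomially bounded in $N$ for $|\lambda|\ge s_-/2$. On the other hand, $(\lambda-W)^{-1}$ is bounded for $|\lambda|\le s_-/2$.

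So the resolvent of $B_0$ is polynomially bounded on the circle $|\lambda|=s_-/2$, and its spectral subspace for the exterior of this circle is $V$. Hence $B_N$ has no eigenvalue on the circle, and the exterior Riesz projections $\Pi$ of $B_N$ and $\Pi_0$ of $B_0$ differ by $O(N^{-\infty})$. The restriction of $B_N$ to $\operatorname{Ran}\Pi$ is then similar to
\[
W':=(\Pi_0\Pi|_V)^{-1}\,\Pi_0B_N\Pi|_V=W+O(N^{-\infty}).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:3}]
The determinant formula in Lemma \ref{lm:LLN} and the arithmetic--geometric mean inequality give $\tau(p)\ge\delta+p\log_Mr_*$ for all $p>0$. By \eqref{eq:LLN}, equality holds up to $o(p)$ as $p\to0$. Hence $m(\nu)<\delta$ exactly when $M^{-\nu}>r_*$, that is, $M^{-\nu_*}=r_*$.

Part (i) is Proposition \ref{prop:red}. By Lemma \ref{lm:LLN}, $\|G_k^{-1}(W')^k-I\|\le\frac12$ for large $k$. Apply Weyl's inequality to $(W')^k$ and to its inverse, and use \eqref{eq:LLN}. This gives
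\[
\sum_{\lambda\in\operatorname{Sp}(W')}\bigl(|\lambda|/r_*\bigr)^{\pm pk}\le CN^\delta e^{p\varepsilon k}.
\]
So at most $CN^\delta e^{-p\varepsilon k}$ eigenvalues satisfy $\bigl|\log(|\lambda|/r_*)\bigr|\ge2\varepsilon$, which proves (ii).

By (ii), any weak limit of the normalized counting measures is a probability measure on $\{|\lambda|=r_*\}$. Its moments $\int\lambda^n$, $n\ge1$, vanish by the last claim of Lemma \ref{lm:graph}. It is therefore uniform, which proves (iii).
\end{proof}

\subsection{Eigenvalues with slower decay.}

\begin{proof}[Proof of Theorem \ref{thm:4}]
We may assume that $\eta<\frac1{100}$. For these alphabets
\[
d=\frac1{8q},\qquad s_\pm^2=\frac{2\pm\sqrt2}M,\qquad\delta=\frac{\log2}{\log M},
\]
so the hypotheses of Theorem \ref{thm:3} hold for large $q$. Up to a scalar of modulus one,
\[
\sqrt M\,\Omega=\begin{pmatrix}1&w\\w&iw^2\end{pmatrix},\qquad w=e(2qx_0)\to e(3/8)\quad\text{as }q\to\infty .
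\]
In the limit $iw^2=1$, and the eigenvalues $1\pm w$ have purely imaginary ratio. Hence
\[
|\tr\Omega^4|=(1+o(1))\,\theta\quad\text{as }q\to\infty,\qquad\theta:=s_+^4+s_-^4=12M^{-2}.
\]

The operator $\Delta$ is nuclear with nuclear norm $O(2^k)$, and $\cL$ is block triangular with respect to $\cH=\iota V\oplus\cH'$. So
\begin{equation}\label{eq:trW}
\tr\cL^{4k}=\tr W^{4k}+O\bigl(2^k(0.07s_-)^{4k}\bigr).
\end{equation}
A weighted composition operator $g\mapsto u\cdot(g\circ\psi)$, with $\psi$ a contraction fixing $t_*$, has trace $u(t_*)/(1-\psi'(t_*))$; see \cite{Rue76}. Applying this to the iterates of \eqref{eq:L}, we get
\[
\tr\cL^{4k}=\frac1{1-N^{-4}}\sum_{a}\ \prod_{i=1}^{4k}\Omega_{a_i,a_{i-k}}\,e\Bigl(\tilde a_{i-k}\sum_{j>i}\tilde a_jM^{i+1-j}\Bigr),
\]
where $a$ runs over the $4k$-periodic sequences in $\A$.

Regard $\sigma_i=(a_i,a_{i+k},a_{i+2k},a_{i+3k})$, $1\le i\le k$, as $k$ spins. The factors $\Omega$ form a product of single-spin weights. Each has sum $\tr\Omega^4$ and absolute sum $16M^{-2}\le2|\tr\Omega^4|$. The remaining factor has the form $\prod_{i\le j}(1+f_{ij}(\sigma_i,\sigma_j))$, and the norms $\|f_{ij}\|_\infty$ of the terms involving any one spin sum to $O(d^2)$, with an absolute constant. Expand this product, group the chosen pairs into connected graphs, and divide by $(\tr\Omega^4)^k$. We obtain a polymer model in which a connected graph with $v$ vertices has weight at most $2^v\prod\|f_{ij}\|_\infty$. For small $d$ it satisfies the criterion of Koteck\'y--Preiss \cite{KP86}, so its partition function is $e^{O(d^2k)}$. Thus
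\[
\tr\cL^{4k}=(1-N^{-4})^{-1}(\tr\Omega^4)^ke^{O(d^2k)} .
\]
Together with \eqref{eq:trW} and Proposition \ref{prop:red}, this shows that for $q$ large, and then $k$ large,
\[
\sum_{\lambda\in\operatorname{Sp}(B_N),\ |\lambda|\ge s_-/2}|\lambda|^{4k}\ \ge\ |\tr(W')^{4k}|\ \ge\ \theta^k2^{-\eta k/2}.
\]

Cover $[s_-/2,1]$ by finitely many intervals $[r,2^{\eta/8}r]$ with $r\ge s_-/2$. By the pigeonhole principle, there is $\nu$ with $M^{-\nu}\ge s_-/2$ such that
\begin{equation}\label{eq:lower}
\limsup_{k\to\infty}\frac{\log\cN_k(\nu)}{\log N}\ \ge\ 4\nu+\log_M\theta-\eta\delta .
\end{equation}
The sequence $S_4(T_k)$ is submultiplicative \cite[Lemma 4.2]{Cun26}, so $\tau(4)\le\log_M\theta$. This gives the stated bound.

Since $\cN_k(\nu)>0$ for infinitely many $k$, we have $\nu\ge\beta$. Also $M^{-\beta}\le s_+$, because $\|T_k\|\le s_+^k$ by \cite{DJ17}. So the right-hand side of \eqref{eq:lower} is at least $\delta\log_2(\theta/s_+^4)-\eta\delta$, which is positive since $\log_2(\theta/s_+^4)>0.04$. Finally, if $\nu\ge\frac{1-\delta}2$, the right-hand side would be at least $(\log_23-\eta)\delta>\delta$, contradicting Theorem \ref{thm:3}(i).
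\end{proof}

\end{document}
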